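# Owens's unknotting obstruction by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owens's Heegaard Floer obstruction to unknotting rests on his refinement of Montesinos' theorem: if a knot $K$ is unknotted by crossing changes of which exactly $\sigma(K)/2$ are at negative crossings, then its double branched cover is a positive-definite half-integer surgery on a link. We give a short proof of both results in full. We compute the linking matrix of the surgery link from a Seifert matrix. The congruences on its entries are then visible, and its signature is found by completing a square in two ways.

## 1. Introduction

Let $K\subset S^3$ be a knot, with signature $\sigma(K)$, determinant $\det K$ and double branched cover $\Sigma(K)$. The positive trefoil has signature $-2$. The *linking matrix* of an oriented surgery link has the surgery coefficients on the diagonal and the linking numbers off it. Put
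$$GL(r,\mathbb Z)_2=\{P\in GL(r,\mathbb Z): P\equiv I \bmod 2\}.$$

Throughout, $K$ is unknotted by changing $p$ positive and $n$ negative crossings in some diagram, and $r=p+n$.

### The theorems

**Theorem A** (Owens [Ow1, Theorem 3]). *Suppose $n=\sigma(K)/2$.*

1. *$\Sigma(K)$ is obtained by Dehn surgery on an oriented $r$-component link in $S^3$ with linking matrix $\frac12Q$. Here $Q$ is integral and positive definite, $Q\equiv I \pmod 2$, and exactly $n$ diagonal entries of $Q$ are congruent to $3$ modulo $4$.*
2. *By handleslides and changes of orientation, one may replace the linking matrix by $\frac12PQP^T$ for any $P\in GL(r,\mathbb Z)_2$. This preserves the diagonal of $Q$ modulo $4$.*

For a symmetric integral matrix $Q\equiv I\pmod 2$, put
$$\widetilde Q=\begin{pmatrix}\frac12(Q+I)&I\\ I&2I\end{pmatrix}.$$
This is Owens's matrix with the basis reordered. For a positive-definite integral $k\times k$ matrix $N$ of odd determinant, put $\Gamma_N=\mathbb Z^k/N\mathbb Z^k$. For $g\in\Gamma_N$, put
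$$m_N(g)=\min\Big\{\tfrac14(\xi^TN^{-1}\xi-k)\ :\ \xi\in\mathbb Z^k,\ \ \xi_i\equiv N_{ii}\bmod 2,\ \ [\xi]=g\Big\}.$$
We regard $\mathrm{Spin}^c(\Sigma(K))$ as a group whose zero is the unique spin structure. We write $d$ for the Ozsváth–Szabó correction term.

Consider the positive-definite integral $r\times r$ matrices $Q\equiv I\pmod 2$ with $\det Q=\det K$. They fall into finitely many orbits under $Q\mapsto PQP^T$, $P\in GL(r,\mathbb Z)_2$. Indeed, this group has finite index in $GL(r,\mathbb Z)$, and there are finitely many classes of forms of given rank and determinant [Ca, Chapter 9]. Let $\mathcal R$ be any set of orbit representatives.

**Theorem B** (Owens [Ow1, Theorem 5]). *Suppose $n=\sigma(K)/2$. For some $Q\in\mathcal R$ with exactly $n$ diagonal entries congruent to $3$ modulo $4$, there is a group isomorphism $\phi:\Gamma_{\widetilde Q}\to\mathrm{Spin}^c(\Sigma(K))$ such that*
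$$m_{\widetilde Q}(g)-d(\Sigma(K),\phi(g))\in 2\mathbb Z_{\ge0}\qquad\text{for all } g\in\Gamma_{\widetilde Q}. \tag{1}$$

Owens's version for alternating knots and $r=2$ is Corollary C in Section 5.

### Earlier proofs

The existence of a half-integer surgery description is due to Montesinos [Mo]. The difficulty lies in definiteness and in the congruences modulo $4$. I know of two earlier routes to these.

* **Skein theory and induction.** Owens [Ow1] first treats one crossing, a case in which positivity is due to Ozsváth and Szabó [OS2, Theorem 8.1]. He then inducts on the leading minors of $Q$. The argument uses the skein relation for the Alexander polynomial, the formula for the sign of $\Delta_K(-1)$, Murasugi's congruence $\det K\equiv\sigma(K)+1 \pmod 4$, and the effect of a crossing change on the signature. It is adapted to slicing numbers in [Ow2].
* **Branched covers of four-manifolds.** As Owens notes, definiteness also follows from a theorem of Cochran and Lickorish [CL, Theorem 3.7], which rests on the $G$-signature theorem. Owens and Strle [OwS] obtain the shape and parities of the intersection form on this route by constructing surfaces in the cover. Their result applies more generally to immersed discs; see [NO] for links.

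Borodzik and Friedl [BF] obtain from the Blanchfield pairing a matrix with the same determinant, signature and congruences as $Q$. Recent applications such as [DKT, LeS] quote the surgery theorem from [Ow1].

### What is new

The contribution of this note is the proof. It replaces both routes by one explicit computation, which needs no hypothesis on $\sigma(K)$.

**Proposition 1.** *Let $\varepsilon_1,\dots,\varepsilon_r=\pm1$ be the signs in $K$ of the changed crossings, and let $E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_r)$. There are symmetrised Seifert matrices $M$ for the unknot and $M_K$ for $K$, and an integral matrix $V$, such that*
$$M_K=M-2VEV^T, \tag{2}$$
*and such that $\Sigma(K)$ is surgery on an $r$-component link in $S^3$ with linking matrix $\frac12Q$, where*
$$Q=E-2V^TM^{-1}V. \tag{3}$$

Thus $M_K$ and $\frac12Q$ are the two Schur complements of the single matrix
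$$\begin{pmatrix}M&V\\V^T&\frac12E\end{pmatrix},$$
and Theorem A(1) follows from Sylvester's law of inertia. All crossings, of either sign, are treated at once. The proof of Theorem A uses no four-manifold, no signature theorem, no Alexander polynomial, no congruence of Murasugi and no induction on crossings. For part (2), one band sum replaces the continued-fraction recursion of [Ow1, Proposition 2.1].

The ingredients have precedents. Step 2 below is the Montesinos trick. The linking formula in Step 3 is a case of a theorem of Przytycki and Yasuhara [PY, Theorem 2.3], who derive it from the Akbulut–Kirby description of the cover; we prove it directly with one 2-chain. For a single crossing, the idea that such a number controls the change of signature and determinant goes back to Y. W. Lee [LeY].

## 2. Textbook facts

Besides the elementary properties of linking numbers and band sums, the proof of Theorem A uses only the following facts [Li, Ro, GS].

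**(F1) Seifert forms.** Let $F$ be a connected Seifert surface of a knot $J$, and let $x^\pm$ be the two push-offs of a cycle $x$ on $F$. The symmetrised Seifert form $\operatorname{lk}(x^++x^-,y)$ on $H_1(F)$ is even. Its signature is $\sigma(J)$ and its determinant is $\pm\det J$. By Alexander duality, a 1-cycle in $S^3\setminus F$ bounds there if it has linking number zero with every cycle on $F$.

**(F2) Twisting along a disc.** Let $\gamma$ bound a disc in $S^3$, and let $\varepsilon=\pm1$. Then $\varepsilon$-surgery on $\gamma$ returns $S^3$ and puts $-\varepsilon$ right-handed full twists in whatever passes through the disc. It changes $\operatorname{lk}(x,y)$ by $-\varepsilon\operatorname{lk}(x,\gamma)\operatorname{lk}(y,\gamma)$.

**(F3) Twisting along an annulus.** Let $C$ be the core of an annulus in an oriented three-manifold. Surgery on $C$ with coefficient $1/k$, measured from the framing given by the annulus, amounts to cutting along the annulus and regluing by the $k$-th power of a Dehn twist. Hence $\varepsilon$-surgery on each of two parallel copies of $C$ in the annulus is the same as $\varepsilon/2$-surgery on $C$.

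## 3. The linking matrix

### Proof of Proposition 1

**Step 1: the Seifert matrices.** Let $U$ be the unknot obtained by changing the crossings. Seifert's algorithm, applied to the changed diagram, gives a surface $F$ for $U$ with a half-twisted band at each crossing. At the $i$-th changed crossing, take a small disc $D_i$ that meets $F$ transversely in one arc across the band, with this arc in the interior of $D_i$. The discs are disjoint. Orient them, and put $\gamma_i=\partial D_i\subset S^3\setminus F$.

Choose a basis $(x_k)$ of $H_1(F)$, and let $M$ be the symmetrised Seifert matrix. Since $U$ is the unknot,
$$M\text{ is even},\qquad \det M=\pm1,\qquad \operatorname{sign}M=0. \tag{4}$$
Put $V_{ki}=\operatorname{lk}(x_k,\gamma_i)$, and let $v_i$ be the $i$-th column of $V$.

The two edges of a band are oppositely oriented, so a positive crossing is a left-handed half twist of its band. Restoring the $i$-th crossing of $K$ therefore adds $-\varepsilon_i$ right-handed full twists to the band. By (F2), performing $\varepsilon_i$-surgery on every $\gamma_i$ turns $F$ into a Seifert surface for $K$, with symmetrised Seifert matrix
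$$M_K=M-2\sum_i\varepsilon_iv_iv_i^T.$$
This is (2).

**Step 2: the surgery link.** The branched cover $S^3=\Sigma(U)\to S^3$ is trivial over $S^3\setminus F$, and crossing $F$ exchanges the two sheets. Write $c'$ and $c''$ for the lifts to the two sheets of a chain $c$ in $S^3\setminus F$.

The disc $D_i$ meets $U$ twice. So its preimage is an annulus $A_i$, with oriented boundary $\gamma_i'+\gamma_i''$. Let $C_i$ be the core of $A_i$, oriented parallel to $\gamma_i'$ and hence opposite to $\gamma_i''$.

Lift the surgeries of Step 1. This shows that $\Sigma(K)$ is obtained from $\Sigma(U)$ by $\varepsilon_i$-surgery on both $\gamma_i'$ and $\gamma_i''$ for every $i$, measured from the framing given by $A_i$. By (F3), this is $\varepsilon_i/2$-surgery on $C_i$, measured from the same framing. That framing is $\operatorname{lk}(\gamma_i',C_i)$. So the link $C_1\cup\dots\cup C_r$ has linking matrix
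$$\tfrac12E+B,\qquad\text{where } B_{ij}=\operatorname{lk}(\gamma_i',C_j).$$

**Step 3: the linking numbers.** It remains to show that $B=-V^TM^{-1}V$. Fix $i$ and $j$, possibly equal. Let $\delta$ be $\gamma_j$ pushed slightly into $D_j$. Let $z$ be a cycle in the interior of $F$ with coordinates $M^{-1}v_j$, which are integers by (4). Take the push-offs $z^\pm$ so close to $z$ that the product $z\times[-1,1]$ between them misses $\gamma_i$.

Both $\delta$ and $z^++z^-$ have linking number $V_{kj}$ with each $x_k$. By (F1), there is a 2-chain $T$ in $S^3\setminus F$ with
$$\partial T=\delta-z^+-z^-.$$
The curve $\delta$ bounds a subdisc of $D_j$ that misses $\gamma_i$. Hence
$$\gamma_i\cdot T=\operatorname{lk}(\gamma_i,\partial T)=-2\operatorname{lk}(\gamma_i,z)=-2\,v_i^TM^{-1}v_j.$$

Now take the difference of the two lifts of $T$. Its boundary is
$$\partial(T'-T'')=(\delta'-\delta'')+\big((z^-)''-(z^+)'\big)+\big((z^+)''-(z^-)'\big).$$
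The first term is homologous to $2C_j$ in the interior of $A_j$. Each of the other two terms bounds, up to sign, a lift of $z\times[-1,1]$. All these homologies miss $\gamma_i'$. So does $T''$, which lies in the other sheet. Therefore
$$2B_{ij}=\gamma_i'\cdot(T'-T'')=\gamma_i\cdot T=-2\,v_i^TM^{-1}v_j.$$
This proves (3). ∎

### Proof of Theorem A(1)

By (4), the matrix $Z=M^{-1}V$ is integral, and $V^TM^{-1}V=Z^TMZ$ has even diagonal. So (3) gives
$$Q\equiv I \pmod 2,\qquad Q_{ii}\equiv\varepsilon_i \pmod 4.$$
In particular, exactly $n$ diagonal entries are congruent to $3$ modulo $4$.

Write $N[x]=x^TNx$. Complete the square first in $x$, using (3), and then in $y$, using (2):
$$
\begin{aligned}
M[x]+2x^TVy+\tfrac12E[y]&=M[x+M^{-1}Vy]+\tfrac12Q[y]\\
&=M_K[x]+\tfrac12E[y+2EV^Tx].
\end{aligned}
$$
Thus $M\oplus\frac12Q$ and $M_K\oplus\frac12E$ are congruent by a matrix of determinant one. Comparing signatures and determinants, and using (4), we get
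$$\operatorname{sign}Q=\sigma(K)+p-n,\qquad |\det Q|=\det K. \tag{5}$$
If $\sigma(K)=2n$, then $\operatorname{sign}Q=p+n=r$. So $Q$ is positive definite, and $\det Q=\det K$. ∎

**Remark.** In general, (5) says that $Q$ has exactly $n-\sigma(K)/2$ negative eigenvalues. The classical bound $n\ge\sigma(K)/2$ is therefore a consequence of the argument.

**Example.** For the negative $(2,5)$ torus knot, $M_K$ is the $4\times4$ tridiagonal matrix with $2$ on the diagonal and $-1$ beside it. Change the first and last crossings. Then $E=-I$, the columns of $V$ are $e_1$ and $e_4$, and $M$ is $M_K$ with its first and last diagonal entries replaced by $0$. We find
$$V^TM^{-1}V=\begin{pmatrix}-2&1\\1&-2\end{pmatrix},\qquad Q=\begin{pmatrix}3&-2\\-2&3\end{pmatrix}.$$
So $Q$ is positive definite of determinant $5$, as it should be.

## 4. Handleslides: proof of Theorem A(2)

Consider any surgery link $C_1\cup\dots\cup C_r$ with linking matrix $\frac12Q$, where $Q\equiv I\pmod 2$. Reversing $C_i$ realises the matrix $P$ that negates row $i$. We next realise the matrix $P$ that adds $\pm2$ times row $j$ to row $i$, for $i\ne j$.

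Let $s$ be the surgery curve on the boundary of a tubular neighbourhood of $C_j$. It consists of $Q_{jj}$ meridians and two longitudes. So $\operatorname{lk}(s,C_k)=Q_{jk}$ for every $k$, and the boundary torus gives $s$ the framing $2Q_{jj}$.

After surgery on $C_j$, the curve $s$ bounds a meridian disc, which induces this same framing. Slide $C_i$ across that disc, carrying its surgery slope along. This is an isotopy, so it does not change the result of the whole surgery. In $S^3$ it replaces $C_i$ by a band sum $C_i^*$ of $C_i$ and $\pm s$. It carries the zero framing of $C_i$ to the band-sum framing
$$0\pm2\operatorname{lk}(C_i,s)+2Q_{jj}=\pm 2Q_{ij}+2Q_{jj}.$$
The new surgery coefficient and linking numbers are therefore
$$\tfrac12Q_{ii}\pm2Q_{ij}+2Q_{jj},\qquad \operatorname{lk}(C_i^*,C_k)=\tfrac12Q_{ik}\pm Q_{jk}\quad(k\ne i).$$
These are the entries of $\frac12PQP^T$.

The two kinds of row operation generate $GL(r,\mathbb Z)_2$, by the classical Euclidean argument that Owens also uses. Take $P$ in this group; the operations keep it there. Suppose $P_{l1}\neq0$ for some $l>1$. The odd number $P_{11}$ and the even number $P_{l1}$ have different, nonzero absolute values. Adding $\pm2$ times the smaller to the larger reduces $|P_{11}|+|P_{l1}|$. Repeating this clears the first column below the diagonal. Do the same in each later column $k$, using only rows $k,\dots,r$. The result is upper triangular, with $\pm1$ on the diagonal and even entries above it. The operations reduce such a matrix to $I$.

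Finally, row $i$ of any $P\in GL(r,\mathbb Z)_2$ has the form $e_i+2w$ with $w$ integral. Hence $(PQP^T)_{ii}=Q[e_i+2w]\equiv Q_{ii}\pmod 4$. ∎

## 5. The obstruction

The passage to correction terms is the standard one, as in [OS2, Ow1]. Its only Floer-theoretic input is the following general property of $d$, which does not involve knots.

**(OS)** [OS1, Theorems 1.2 and 9.6]. *Let $W$ be a smooth, compact, simply connected, positive-definite four-manifold whose boundary $Y$ is a rational homology sphere. For every $\mathfrak s\in\mathrm{Spin}^c(W)$,*
$$\tfrac14\big(c_1(\mathfrak s)^2-b_2(W)\big)-d(Y,\mathfrak s|_Y)\in2\mathbb Z_{\ge0}.$$

### Proof of Theorem B

By Theorem A and (5), $Y=\Sigma(K)$ is surgery on a link with linking matrix $\frac12Q$, where $Q\in\mathcal R$ has exactly $n$ diagonal entries congruent to $3$ modulo $4$.

Write $Q_{ii}=2m_i-1$. By the slam-dunk move [GS, §5.3], surgery on $C_i$ with coefficient $m_i-\frac12$ is the same as $m_i$-surgery on $C_i$ together with $2$-surgery on a meridian of $C_i$. Attach 2-handles to $B^4$ along this integrally framed link. We obtain a simply connected manifold $W$ with boundary $Y$ and intersection matrix $\widetilde Q$. Since
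$$\widetilde Q[(x,y)]=\tfrac12Q[x]+2\,\big|y+\tfrac12x\big|^2,$$
the matrix $\widetilde Q$ is positive definite, and $\det\widetilde Q=\det Q=\det K$.

In the dual basis, restriction $H^2(W)\to H^2(Y)$ is the quotient map $\mathbb Z^{2r}\to\Gamma_{\widetilde Q}$. The classes $c_1(\mathfrak s)$ are exactly the vectors $\xi$ with $\xi_i\equiv\widetilde Q_{ii}\pmod 2$, and $c_1(\mathfrak s)^2=\xi^T\widetilde Q^{-1}\xi$. Since $\det K$ is odd, every class in $\Gamma_{\widetilde Q}$ contains such a vector, and
$$c_1:\mathrm{Spin}^c(Y)\to H^2(Y)=\Gamma_{\widetilde Q}$$
is a group isomorphism. Let $\phi$ be its inverse.

Given $g$, choose $\mathfrak s$ so that $c_1(\mathfrak s)$ attains the minimum defining $m_{\widetilde Q}(g)$. Then $\mathfrak s|_Y=\phi(g)$, and (OS) gives (1). ∎

**Corollary C** (Owens [Ow1, Theorem 1]). *Suppose that $n=\sigma(K)/2$, that $p+n=2$, and that $K$ has an alternating diagram with positive-definite Goeritz matrix $G$. Then there are integers $0\le a<m_1\le m_2$, with exactly $n$ of $m_1,m_2$ even and $a<\det K/4$, such that for*
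$$Q=\begin{pmatrix}2m_1-1&2a\\2a&2m_2-1\end{pmatrix}$$
*the matrix $\widetilde Q$ is positive definite of determinant $\det K$. Moreover, there is a group isomorphism $\phi:\Gamma_{\widetilde Q}\to\Gamma_G$ with $m_{\widetilde Q}(g)-m_G(\phi(g))\in2\mathbb Z_{\ge0}$ for all $g$.*

*Proof.* In Theorem A, choose $Q$ of least trace in its orbit. Number and orient the two components so that $m_1\le m_2$ and $a\ge0$. Minimality gives $Q[e_2-2e_1]\ge Q[e_2]$, that is, $2a\le2m_1-1$. Hence $a<m_1$, and
$$\det K\ge(2a+1)^2-4a^2>4a.$$
Also, $m_i$ is even exactly when $Q_{ii}\equiv3\pmod 4$.

The proof of Theorem B applies to this link and gives (1). By [OS2, Proposition 3.2], there is a group isomorphism $\mathrm{Spin}^c(\Sigma(K))\cong\Gamma_G$ that carries $d$ to $m_G$. Composing the two isomorphisms finishes the proof. ∎

## References

Theorem numbers in [Ow1] and [PY] refer to the arXiv versions.

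[BF] M. Borodzik and S. Friedl, *The unknotting number and classical invariants I*, Algebr. Geom. Topol. 15 (2015); arXiv:1203.3225.

[Ca] J. W. S. Cassels, *Rational Quadratic Forms*, Academic Press, 1978.

[CL] T. D. Cochran and W. B. R. Lickorish, *Unknotting information from 4-manifolds*, Trans. Amer. Math. Soc. 297 (1986), 125–142.

[DKT] A. Dranowski, Y. Kabkov and D. Tubbenhauer, *Unknotting number is strictly subadditive for the trefoil*, arXiv:2611.29233.

[GS] R. E. Gompf and A. I. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[LeS] S.-J. Lee, *Negative-definite plumbings and new unknotting numbers*, arXiv:2610.25430.

[LeY] Y. W. Lee, *A rational invariant for knot crossings*, Proc. Amer. Math. Soc. 126 (1998), 3385–3392.

[Li] W. B. R. Lickorish, *An Introduction to Knot Theory*, Springer, 1997.

[Mo] J. M. Montesinos, *Surgery on links and double branched covers of $S^3$*, in *Knots, Groups, and 3-Manifolds*, Ann. of Math. Studies 84, 1975, 227–259.

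[NO] M. Nagel and B. Owens, *Unlinking information from 4-manifolds*, Bull. Lond. Math. Soc. 47 (2015); arXiv:1503.03092.

[OS1] P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003), 179–261.

[OS2] P. Ozsváth and Z. Szabó, *Knots with unknotting number one and Heegaard Floer homology*, Topology 44 (2005), 705–745.

[Ow1] B. Owens, *Unknotting information from Heegaard Floer homology*, Adv. Math. 217 (2008); arXiv:math/0506485.

[Ow2] B. Owens, *On slicing invariants of knots*, Trans. Amer. Math. Soc. 362 (2010); arXiv:0802.2109.

[OwS] B. Owens and S. Strle, *Immersed disks, slicing numbers and concordance unknotting numbers*, Comm. Anal. Geom. 24 (2016); arXiv:1311.6702.

[PY] J. H. Przytycki and A. Yasuhara, *Linking numbers in rational homology 3-spheres, cyclic branched covers and infinite cyclic covers*, Trans. Amer. Math. Soc. 356 (2004); arXiv:math/0111203.

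[Ro] D. Rolfsen, *Knots and Links*, Publish or Perish, 1976.
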